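\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Wounded constituents and the colour\\ exchanged between colliding nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rapidity distribution in a collision of two nuclei is derived in a
colour-exchange model, for any number of collisions and any SU(3)-invariant
interaction. It equals the wounded constituent formula plus exactly one more
term, proportional to the colour transferred between the nuclei. In the central
region the shape of this term follows from the emission function and one
constant. For exchange of triplet colours its weight is found in closed form,
for any set of constituents. The new term lowers the yield in asymmetric
collisions and nearly preserves wounded scaling in symmetric ones. An indicative
comparison with midrapidity data at 200 GeV favours it.
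\end{abstract}

\section{Introduction}

The concept of a wounded source \cite{bbc} gives a very economical description
of soft particle production. If $w_A$ and $w_B$ constituents are wounded in the
two nuclei, the particle density away from the fragmentation regions is taken to be
\begin{equation}
\rho_{AB}(y)=w_BF(y)+w_AF(-y), \label{old}
\end{equation}
with one function $F$ for all systems. Bialas and Bzdak \cite{bb} showed that
this formula, with quarks and diquarks as the sources and with a contribution
$U(y)$ from unwounded constituents, describes $p-p$, $d-Au$, $Cu-Cu$ and $Au-Au$
data at 200 GeV. The analysis was extended to nine systems by Barej, Bzdak and
Gutowski \cite{bbg}. Wounded parton scaling has recently been found also in light-
and heavy-ion collisions at the LHC \cite{sbb}.

Two questions remain. The first is the origin of (\ref{old}). Colour exchange was
suggested in \cite{bb}, and the derivation was left as an open problem. The second
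concerns very asymmetric collisions. The most central $d-Au$ points in \cite{bb}
lie below the model, and \cite{bbg} reports a discrepancy of about 20\% in central
$^3He-Au$ collisions.

A simple argument shows that the two questions are related. Let a constituent
emit from a string which joins its fast remnant to a slower parton. After one
colour exchange this parton belongs to the other nucleus. After a second exchange
it may belong to the remnant's own nucleus, because the second partner may itself
have been hit before. The length of a string thus depends on the history of the
collision, and there is no evident reason why (\ref{old}) should hold.

Strings with a fluctuating end explain the triangular shape of $F$
\cite{bgk,bj,bc}. This picture was developed furthest by Rohrmoser and Broniowski
\cite{rb}. In \cite{bc,rb}, however, every wounded source has the same
distribution of string ends, so that (\ref{old}) holds by construction. Multiple
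colour exchange is the basis of the dual parton and VENUS models
\cite{dpm,venus}, and the number of strings between two nuclei was estimated in
the additive quark model \cite{bcl}. We know of no earlier exact relation between
successive colour exchanges and (\ref{old}).

Here we obtain such a relation. Our main result is that, in the model defined
below, the whole history of the collision enters through one additional number:
\begin{equation}
\rho_{AB}(y)=w_BF(y)+w_AF(-y)+\bar w_BU(y)+\bar w_AU(-y)+h\,G(y). \label{main}
\end{equation}
Here $\bar w_{A,B}$ count the unwounded constituents of wounded nucleons, and $h$
measures the colour transferred between the nuclei. The formula of \cite{bb},
without its intranuclear cascade term, is the special case $G=0$. We also show that

(i) in the central region $G(y)=2[\kappa-F(y)-F(-y)]$, with $\kappa$ a constant,
so that no new unknown function appears;

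(ii) for exchange of triplet colours $h$ is given by the closed formula (\ref{h}),
which contains only the parameters already needed for $w_A$ and $w_B$.

Eq.~(\ref{main}) is derived in Section 2. Nucleon-nucleus collisions are treated
in Section 3 and nucleus-nucleus collisions in Section 4. Section 5 contains a
comparison with data, and Section 6 the conclusions and some comments. The
evaluation of $h$ is given in the Appendix.

\section{General formulation of the model}

Nucleus $B$ moves to the right and $A$ to the left, and $y$ is the c.m. rapidity.
A nucleon has $n$ constituents. We make three assumptions, which give a definite
form to the picture sketched in \cite{bj,bb}.

(a) Besides its valence charge, each constituent contains a colour-singlet pair.
The pair consists of an \emph{active parton}, in an irreducible representation
with Casimir $C$, and a \emph{remnant} in the conjugate representation. The
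valence charges of a nucleon form a singlet. Pairs in unwounded constituents, and
unwounded nucleons, produce no particles.

(b) The collision acts on the colours of the active partons of the wounded
constituents. It is a unitary operator $S$ which commutes with their total colour.
Otherwise $S$ is arbitrary, and it may be random. The rapidities of the active
partons, of the remnants and of the valence systems are independent of one another
and of $S$. Independence of $S$ is motivated by the fact that gluon exchange does
not depend on the rapidity difference \cite{bj}.

(c) The particle density is proportional to the Casimir of the colour flux
\cite{bnk,bj},
\begin{equation}
\rho(y)=\frac{\kappa}{C}\,\langle Q(y)^2\rangle , \label{flux}
\end{equation}
where $Q^a(y)$ is the total colour, after the collision, of all charges with
rapidity larger than $y$. For independent triplet strings this is $\kappa$ times
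the number of strings which cover $y$.

For a constituent of $B$, let $\alpha(y)$ and $\gamma(y)$ be the probabilities
that the active parton and the remnant, respectively, have rapidity larger than
$y$. We take them to be continuous. For $A$ the corresponding probabilities are
$\bar\alpha(y)=1-\alpha(-y)$ and $\bar\gamma(y)=1-\gamma(-y)$.

We shall show that (a)--(c) imply (\ref{main}) exactly, with
\begin{align}
F(y)&=\kappa\,[\alpha(y)+\gamma(y)-2\alpha(y)\gamma(y)]+U(y), \label{F}\\
G(y)&=2\kappa\,[\alpha(y)+\alpha(-y)-1]\,[\gamma(y)+\gamma(-y)-1], \label{G}\\
h&=\langle Q_A^2\rangle/2C . \label{hdef}
\end{align}
Here $Q_A$ is the total colour of nucleus $A$ after the collision, and $nU(y)$ is
the density produced by the valence charges of one wounded nucleon of $B$.

Consider first the valence charges. They are not touched by $S$, so the valence
singlet of each nucleon stays uncorrelated with all other charges. Its
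contribution to (\ref{flux}) is therefore additive. Since the number of wounded
nucleons in $B$ is $(w_B+\bar w_B)/n$, the valence charges give
$(w_B+\bar w_B)U(y)+(w_A+\bar w_A)U(-y)$. This accounts for all terms with $U$.

Next, fix the set of wounded constituents and the operator $S$. Let $t_i^a$ and
$r_i^a$ be the colour generators of the active parton and of the remnant of
constituent $i$. Initially the reduced density matrix of all active partons is
proportional to the unit matrix, and so is that of all remnants. Neither is changed
by $S$. Hence, in the final state,
\begin{equation}
\langle t_i\cdot t_j\rangle=\langle r_i\cdot r_j\rangle=C\,\delta_{ij}. \label{diag}
\end{equation}
All remaining two-body correlations are contained in the matrix
$K_{ij}=-\langle t_i\cdot r_j\rangle/C$. The final state is a singlet, so it is
annihilated by $\sum_k(t_k^a+r_k^a)$. Multiplying this relation by $t_i^a$ or by
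$r_j^a$ and using (\ref{diag}), we find
\begin{equation}
\sum_jK_{ij}=\sum_iK_{ij}=1. \label{sums}
\end{equation}
Divide $K$ into four blocks, according to the nuclei to which $i$ and $j$ belong.
By (\ref{sums}) the sums over these blocks are fixed by a single number $h$:
\begin{equation}
\sum_{AB}K=\sum_{BA}K=h,\qquad \sum_{AA}K=w_A-h,\qquad \sum_{BB}K=w_B-h .
\label{blocks}
\end{equation}
With $Q_A=\sum_{i\in A}(t_i+r_i)$ we obtain
$\langle Q_A^2\rangle=2Cw_A-2C(w_A-h)=2Ch$. This is (\ref{hdef}), and it shows
that $h\geq0$.

Let $\theta_i=1$ if active parton $i$ lies above $y$, and $\theta_i=0$ otherwise.
Define $\theta'_j$ in the same way for the remnants. The pairs contribute
$\sum_i(\theta_it_i+\theta'_ir_i)$ to $Q(y)$. By (\ref{diag}) and (\ref{sums}), the
mean square of this operator, divided by $C$, is
\begin{equation}
\sum_i\theta_i+\sum_j\theta'_j-2\sum_{ij}K_{ij}\theta_i\theta'_j
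=\sum_{ij}K_{ij}(\theta_i-\theta'_j)^2 .
\end{equation}
We now average over rapidities. With $d(x,x')=x+x'-2xx'$, Eq.~(\ref{blocks}) gives
\begin{align}
&(w_B-h)\,d(\alpha,\gamma)+(w_A-h)\,d(\bar\alpha,\bar\gamma)
+h\,[d(\alpha,\bar\gamma)+d(\bar\alpha,\gamma)]\nonumber\\
&\qquad=w_B\,d(\alpha,\gamma)+w_A\,d(\bar\alpha,\bar\gamma)
+2h\,(\alpha-\bar\alpha)(\gamma-\bar\gamma).
\end{align}
Since $d(1-x,1-x')=d(x,x')$, the second term involves the same function as the
first, taken at $-y$. This completes the derivation of (\ref{main}) and
(\ref{F})--(\ref{hdef}). The result is linear in $w$, $\bar w$ and $h$. It can
therefore be averaged over $S$ and over any class of collision geometries.

We call \emph{central} the region where $\gamma(y)=\gamma(-y)=1$ and
$U(\pm y)=0$, i.e. the region between the remnants and valence charges of the two
nuclei. There
\begin{equation}
F(y)=\kappa\,[1-\alpha(y)],\qquad G(y)=2\,[\kappa-F(y)-F(-y)]. \label{central}
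\end{equation}
Thus $G$ vanishes in this region if and only if the active partons are distributed
there symmetrically, in the sense that $\alpha(y)+\alpha(-y)=1$.

This condition singles out the triangle of \cite{bgk,bj}. Put the remnants at the
beam rapidities $\pm Y$. Let the density of the active parton on $(-Y,Y)$ be
proportional to $\varphi(Y-y)$, with a continuous function $\varphi$ which does not
depend on energy. Then $G=0$ means $\varphi(Y-y)=\varphi(Y+y)$. Any two positive
numbers can be written as $Y\mp y$. Hence $G$ vanishes at all energies if and only
if $\varphi$ is constant, in which case
\begin{equation}
F(y)=\kappa\,\frac{Y+y}{2Y}.
\end{equation}
If instead $\varphi$ decreases, so that a parton prefers its own hemisphere, then
$G\geq0$.

\section{Nucleon-nucleus collisions}

To evaluate $h$ we must specify $S$. From now on the active partons are triplets.
For two triplets $t_i\cdot t_j=P_{ij}/2-1/6$, where $P_{ij}$ interchanges their
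colours. Every invariant two-body operator is thus a combination of $1$ and
$P_{ij}$. As usual in the Glauber approach, we treat these as incoherent
alternatives: a collision of two constituents interchanges the colours of their
active partons.

The final state is then again a product of singlets, and $K$ is a permutation
matrix. Each remnant is tied by a string to one active parton, and $h$ is the
number of remnants of $A$ tied to partons of $B$. From (\ref{blocks}),
\begin{equation}
h\leq\min(w_A,w_B). \label{min}
\end{equation}

We assume that in one nucleon-nucleon collision the interacting constituents form
disjoint pairs, chosen independently in different collisions. The pair of types
$(s,t)$ interacts with probability $p_sp_t/w_N$, where $w_N=\sum_sp_s$. A
constituent of type $s$ is then hit with probability $p_s$, and after $k$
collisions it is wounded with probability $1-(1-p_s)^k$. This is the counting used
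in the Appendix of \cite{bb}, with $p_q=0.395$ for the quark and $p_d=0.79$ for the
diquark\footnote{These values are compatible with disjoint pairs. One may give
probability $0.185$ to the double interaction $\{qd,dq\}$, and $0.132$, $0.078$,
$0.078$, $0.527$ to the single interactions $qq$, $qd$, $dq$, $dd$.}.

Let $B$ be a single nucleon. It meets each nucleon of $A$ at most once, so every
exchange gives it a colour which came from $A$. Hence, in every event,
\begin{equation}
h=w_B\qquad\text{(nucleon-nucleus collisions)}. \label{pA}
\end{equation}
In particular, $h=w_A=w_B$ in nucleon-nucleon collisions.

It follows that the new term cannot be absorbed in $F$ and $U$. Let one constituent
of $B$ hit one constituent in each of $k$ nucleons of $A$, so that $h=1$. Suppose
that (\ref{main}) without the last term held with some other functions $\tilde F$
and $\tilde U$. The difference between $k=2$ and $k=1$ gives
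$\tilde F+(n-1)\tilde U=F+(n-1)U$. The case $k=1$ then gives $G=0$. Thus the formula
of \cite{bb} is exact for all collisions if and only if $G$ vanishes.

To see the effect of $G$, put $F_0=F+G/2$. Since $G$ is even, in the central region
\begin{equation}
\rho_{AB}(y)=w_BF_0(y)+w_AF_0(-y)-\left[\frac{w_A+w_B}{2}-h\right]G(y).
\label{deficit}
\end{equation}
The bracket vanishes in nucleon-nucleon collisions. By (\ref{min}) it is never
smaller than $|w_A-w_B|/2$. For $G\geq0$, therefore, the wounded model (\ref{old})
with the function $F_0$, which reproduces $pp$ collisions, is an upper bound for
every system. It overestimates the density by at least $|w_A-w_B|\,G(y)/2$. This
is the sign of the deviation seen in central $d-Au$ collisions in \cite{bb}.

\section{Nucleus-nucleus collisions}

When both nuclei are thick, a colour can pass from one to the other many times,
and the order of the collisions matters. The problem can nevertheless be solved.

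Let $\sigma$ be the inelastic nucleon-nucleon cross-section and $\nu=\sigma T$ the
thickness of a nucleus in mean free paths. We take the nucleons to be Poisson
distributed, in either of two geometries:

(1) two uniform slabs, with an arbitrary impact parameter profile of the
nucleon-nucleon collision;

(2) a tube of area $\sigma$, in which each nucleon of $A$ collides with each
nucleon of $B$.

Introduce independent positive random variables $\tau_0,\tau_1,\tau_2,\dots$ with
densities
\begin{equation}
f_0(x)=\frac1n\sum_sp_s\,e^{-p_sx}\quad\text{for }\tau_0,\qquad
f(x)=\frac1{w_N}\sum_sp_s^2\,e^{-p_sx}\quad\text{for }\tau_1,\tau_2,\dots
\label{dens}
\end{equation}
and define
\begin{equation}
S_k(\nu)=\mathrm{Prob}\,(\tau_0+\dots+\tau_{k-1}\leq\nu). \label{Sk}
\end{equation}
The mean number of wounded constituents per area $\sigma$ is the familiar
$w_A=n\nu_AS_1(\nu_B)$. In the Appendix we prove that, in both geometries, the mean
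transferred colour per area $\sigma$ is exactly
\begin{equation}
h(\nu_A,\nu_B)=\frac{n^2}{w_N}\sum_{k=1}^{\infty}S_k(\nu_A)\,S_k(\nu_B).
\label{h}
\end{equation}
This holds for any $n$ and any $p_s$, in particular for the quark-diquark nucleon.
For finite nuclei at impact parameter $b$, the usual row-on-row approximation gives
\begin{equation}
h_{AB}(b)=\frac1\sigma\int d^2s\;h\big(\sigma T_A(s),\sigma T_B(s-b)\big).
\end{equation}

For two thin nuclei (\ref{h}) becomes $w_N\nu_A\nu_B$, which is binary scaling. If
only $B$ is thin it becomes $w_B$, in agreement with (\ref{pA}). For two very thick
nuclei it approaches $n\min(\nu_A,\nu_B)$. If the active partons never enter the
central region, so that $\alpha=1$ there, then $F=0$ and $\rho=2\kappa h$. In this
limit (\ref{h}) solves the string-counting problem of the additive quark model
\cite{bcl} for the present exchange rules.

For identical constituents, $p_s=p$, Eq.~(\ref{h}) reduces to
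\begin{equation}
h=\frac np\,M(p\nu_A,p\nu_B),\qquad
M(x,x')=\int_0^x\!du\int_0^{x'}\!dv\;e^{-u-v}I_0(2\sqrt{uv}). \label{M}
\end{equation}
The function $M$ is known in other fields. It gives the heat transferred in a
cross-flow exchanger \cite{nusselt}. The exchange process itself is a version of
the symmetric stochastic six-vertex model, whose relation to the telegraph
equation and to persistent random walks was studied in \cite{bg}.

For equal thicknesses, with $x=p\nu$ and $w=w_A=w_B$,
\begin{equation}
\frac hw=\frac{1-e^{-2x}\,[I_0(2x)+I_1(2x)]}{1-e^{-x}}. \label{ratio}
\end{equation}
This ratio tends to 1 both for $x\to0$ and for $x\to\infty$. In between it is very
flat:
\begin{center}
\begin{tabular}{c|cccccc}
$x$ & 0.5 & 1 & 2 & 3 & 4 & 5\\\hline
$h/w$ & 0.829 & 0.753 & 0.710 & 0.717 & 0.736 & 0.756
\end{tabular}
\end{center}
The bulk of a $Cu$ or $Au$ nucleus at 200 GeV lies in the range $1\leq x\leq5$.
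In central symmetric collisions $h$ is therefore nearly proportional to $w$. Even
if $G$ supplies one third of the $pp$ density, the yield per wounded constituent
varies by only about 2\% over this range. The agreement of $Au-Au$ and $Cu-Cu$
data with (\ref{old}) thus says little about $G$. One has to compare systems of
different asymmetry.

\section{Comparison with data}

At midrapidity (\ref{main}) predicts a straight line,
\begin{equation}
r\equiv\frac{\rho_{AB}(0)}{w_A+w_B}=F(0)+\frac z2\,G(0),\qquad
z=\frac{2h}{w_A+w_B}, \label{line}
\end{equation}
whereas (\ref{old}) predicts a constant $r$.

Table 1 lists five measurements at 200 GeV. The $p-p$, central $d-Au$ and $^3He-Au$
values are from PHENIX \cite{phenix}. The minimum-bias $d-Au$ value is from PHOBOS
\cite{phobosd}. The $Au-Au$ value is the PHOBOS result $3.81\pm0.19$ per pair of
wounded nucleons \cite{phobosw}, multiplied by 172 pairs. The numbers of wounded
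constituents are those published in \cite{bbg}.

For $p-p$ we use $z=1$. For $d$ and $^3He$ we use $h=w_B$, which is the upper bound
(\ref{min}) and is exact for a single nucleon. For $Au-Au$ we estimate $z=0.72$
from (\ref{ratio}).

\begin{table}[h]
\centering\small
\begin{tabular}{lc|ccc|ccc}
 & & \multicolumn{3}{c|}{quark-diquark} & \multicolumn{3}{c}{three quarks}\\
system & $dN/d\eta$ & $w_B$, $w_A$ & $z$ & $r$ & $w_B$, $w_A$ & $z$ & $r$\\\hline
$p-p$ & 2.38(17) & 1.14, 1.14 & 1 & 1.044(75) & 1.27, 1.27 & 1 & 0.937(67)\\
$Au-Au$, 0--6\% & 655(33) & 313.1, 313.1 & 0.72 & 1.046(53) & 449.1, 449.1 & 0.72 & 0.729(37)\\
$d-Au$, m.b. & 9.4(7) & 2.65, 7.67 & 0.51 & 0.911(68) & 3.68, 8.70 & 0.59 & 0.759(57)\\
$d-Au$, 0--5\% & 20.8(1.5) & 3.92, 19.75 & 0.33 & 0.879(63) & 5.85, 22.68 & 0.41 & 0.729(53)\\
$^3He-Au$, 0--5\% & 26.3(1.8) & 5.88, 26.59 & 0.36 & 0.810(55) & 8.79, 31.21 & 0.44 & 0.658(45)
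\end{tabular}
\caption{Midrapidity yield per wounded constituent, $r$, and the variable $z$ of
Eq.~(\ref{line}).}
\end{table}

Weighted least squares applied to the entries of Table 1 give
\begin{center}
\begin{tabular}{l|c|ccc}
 & Eq.~(\ref{old}) & \multicolumn{3}{c}{Eq.~(\ref{line})}\\
 & $\chi^2$ (4 d.o.f.) & $\chi^2$ (3 d.o.f.) & $F(0)$ & $G(0)$\\\hline
quark-diquark & 12.6 & 2.5 & $0.72\pm0.07$ & $0.75\pm0.24$\\
three quarks & 12.2 & 4.3 & $0.53\pm0.08$ & $0.67\pm0.24$
\end{tabular}
\end{center}
A change of $z$ for $Au-Au$ by $\pm0.03$ moves $G(0)$ by about $0.05$ at most.

For both pictures of the nucleon, the one additional constant removes the tension
between the systems. It comes out positive and supplies 35--40\% of the $pp$
density. By (\ref{central}),
\begin{equation}
\alpha(0)=\frac{2F(0)+G(0)}{4F(0)+G(0)},
\end{equation}
which gives $0.60$ and $0.62$ in the two cases. It is thus enough that an active
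parton is found in its own hemisphere about 60\% of the time.

This comparison is only indicative. We treated the errors as independent, and we
ignored the uncertainties of the Glauber numbers and the bias due to centrality
selection. Moreover, $h$ was estimated and not counted in the geometry of
\cite{bbg}. The full rapidity distributions have not been refitted.

\section{Conclusions and comments}

We summarize the results.

(i) In the colour-exchange model of Section 2 the particle density is exactly the
wounded constituent formula plus the term $hG(y)$. This holds for any number of
collisions, any colour representation and any invariant interaction.

(ii) In the central region $G$ is fixed by $F$ and one constant. The usual formula
is exact there if and only if the active partons are distributed symmetrically.
With limiting fragmentation this requires a triangular $F$.

(iii) For exchange of triplet colours, $h$ is given by (\ref{pA}) in
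nucleon-nucleus collisions and by (\ref{h}) in nucleus-nucleus collisions.

(iv) A positive $G$ lowers the yield per wounded constituent in asymmetric
collisions and leaves it almost constant among central symmetric ones. The data of
Table 1 show this trend.

We close with three comments.

(i) The results are exact within assumptions (a)--(c), which we have not derived
from the QCD Lagrangian. In particular, one pair per constituent is an input. What
is derived is the distribution of the colour flux after arbitrarily many exchanges.
Colour correlations between different pairs, recoil of the partons and the
intranuclear cascade are left out.

(ii) The model also fixes the forward-backward correlations, whose study was
proposed in \cite{bb}. Take the exchange rule of Section 3 and $y_1\leq y_2$ in the
central region, and let $N(y)$ be the number of strings which cover $y$. For a given
history of collisions, parton $i$ contributes $\theta_i$ to $N(y)$ if it is tied to
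a remnant of $A$, and $1-\theta_i$ otherwise. Its covariance is the same in both
cases, equal to $[1-\alpha(y_1)]\,\alpha(y_2)$ for a parton of $B$. Different
partons are independent, so
\begin{align}
\kappa^2\,\mathrm{cov}\,[N(y_1),N(y_2)]
={}&\langle w_B\rangle F(y_1)[\kappa-F(y_2)]
+\langle w_A\rangle F(-y_2)[\kappa-F(-y_1)]\nonumber\\
&+\mathrm{cov}\,[\rho_{AB}(y_1),\rho_{AB}(y_2)].
\end{align}
The last covariance is taken over $w_A$, $w_B$ and $h$ in (\ref{main}). For $G=0$
this is the result of \cite{rb} for strings with one fluctuating end. For $G\neq0$
the fluctuations of $h$ add a component which is even in rapidity.

(iii) In a Glauber calculation $h$ can be counted event by event. One labels each
constituent by its nucleus and interchanges the labels at each collision, in the
order of time. A sharper test of (\ref{main}) therefore needs no new geometrical
input. The wide central region at the LHC would also allow a test of
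(\ref{central}).

\appendix

\section{Appendix: Evaluation of the transferred colour}

\textbf{A1. Arbitrary constituents}

Measure the depth of a nucleon from the front surface of its nucleus, in mean free
paths: $0\leq u\leq\nu_A$ in $A$ and $0\leq v\leq\nu_B$ in $B$. Each nucleon meets
those of the other nucleus in order of increasing depth. In both geometries of
Section 4 its collisions form a Poisson process of unit rate in that depth.

Follow the colour which starts on a constituent of type $s$, at depth $u$ in $A$.
It stays there until this constituent is hit, at some depth $v_1$ in $B$. It then
moves to the partner in $B$. Since the interacting pairs are disjoint, it does not
move again in the same collision. The new carrier has already passed all nucleons
of $A$ up to depth $u$, and it keeps the colour until it is hit at a depth $u_1>u$.
The next jump occurs at a depth $v_2>v_1$, and so on.

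Suppose the colour has reached the depths $(u',v')$. Its path so far is determined
by the nucleons of $A$ with depth at most $u'$, the nucleons of $B$ with depth at
most $v'$, and the collisions between them. The next jump involves only nucleons
deeper in the opposite nucleus. By the Poisson property these are independent of
the past. Their earlier collisions affect which colours they carry, but not the
motion of the colour we follow. The transverse position of the carrier plays no
role, because the slabs are uniform.

Hence a colour on a constituent of type $s$ waits for an exponentially distributed
depth, with rate $\sum_tp_sp_t/w_N=p_s$. It then lands on type $t$ with probability
$p_t/w_N$, independently of the past and of the waiting depth. All waiting depths
after the first are therefore independent, with the density $f$ of (\ref{dens}).
The first one, averaged over the $n$ initial types, has the density $f_0$.

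Denote the successive waiting depths in $B$ by $\tau_0,\tau_1,\dots$, and those in
$A$ by $\xi_1,\xi_2,\dots$. Put $X_k=\xi_1+\dots+\xi_k$ and $X_0=0$. The colour ends
in $B$, after arriving there exactly $k$ times, if and only if
\begin{equation}
\tau_0+\dots+\tau_{k-1}\leq\nu_B\qquad\text{and}\qquad X_{k-1}\leq\nu_A-u<X_k .
\end{equation}
The two conditions are independent, and the first has probability $S_k(\nu_B)$. An
area $\sigma$ contains on average $n\,du$ constituents of $A$ in the interval $du$.
Therefore
\begin{equation}
h=n\sum_{k\geq1}S_k(\nu_B)\int_0^{\nu_A}dx\;\mathrm{Prob}\,(X_{k-1}\leq x<X_k).
\label{hint}
\end{equation}

From (\ref{dens}),
\begin{equation}
\mathrm{Prob}\,(\xi_k>x)=\frac1{w_N}\sum_sp_s\,e^{-p_sx}=\frac n{w_N}\,f_0(x).
\end{equation}
Conditioning on $X_{k-1}$, we see that the integrand in (\ref{hint}) is $n/w_N$
times the probability density of $X_{k-1}+\tau_0$ at the point $x$. This sum has
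the same distribution as $\tau_0+\dots+\tau_{k-1}$. Consequently
\begin{equation}
\int_0^{\nu_A}dx\;\mathrm{Prob}\,(X_{k-1}\leq x<X_k)=\frac n{w_N}\,S_k(\nu_A).
\label{key}
\end{equation}
Inserting (\ref{key}) into (\ref{hint}) gives (\ref{h}).

Summing (\ref{key}) over $k$ gives $\sum_kS_k(\nu)=w_N\nu/n$. For small $\nu$ the
terms with $k\geq2$ add up to $O(\nu^2)$, which gives the two thin limits quoted in
Section 4. Let $L(\nu)$ be the number of partial sums $\tau_0+\dots+\tau_{k-1}$
which do not exceed $\nu$. Then $S_k(\nu)=\mathrm{Prob}\,(L(\nu)\geq k)$, and
(\ref{h}) can be written as
\begin{equation}
h=\frac{n^2}{w_N}\,\big\langle\min[L(\nu_A),L'(\nu_B)]\big\rangle ,
\end{equation}
with $L$ and $L'$ independent. The thick limit follows from the law of large
numbers, $L(\nu)/\nu\to w_N/n$.

\medskip\noindent\textbf{A2. Identical constituents}

For $p_s=p$ we have $w_N=np$, and $L(\nu)$ is a Poisson variable with mean $p\nu$.
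Hence $h=(n/p)\,M(p\nu_A,p\nu_B)$, where $M(x,x')$ is the mean of the smaller of two
independent Poisson variables $L$ and $L'$ with means $x$ and $x'$. The derivative
of $\mathrm{Prob}\,(L\geq k)$ with respect to $x$ is $e^{-x}x^{k-1}/(k-1)!$, so
\begin{equation}
\frac{\partial^2M}{\partial x\,\partial x'}
=e^{-x-x'}\sum_{j\geq0}\frac{(xx')^j}{(j!)^2}=e^{-x-x'}I_0(2\sqrt{xx'}).
\end{equation}
Since $M$ vanishes on both axes, this gives (\ref{M}).

Finally, the identity $\langle L\,g(L)\rangle=x\langle g(L+1)\rangle$, applied to the
cases $L\leq L'$ and $L'<L$, gives
\begin{equation}
M(x,x')=x\,\mathrm{Prob}\,(L'-L\geq1)+x'\,\mathrm{Prob}\,(L-L'\geq2).
\end{equation}
For $x=x'$ we have $\mathrm{Prob}\,(L-L'=j)=e^{-2x}I_j(2x)$. Therefore
\begin{equation}
M(x,x)=x\,\{1-e^{-2x}[I_0(2x)+I_1(2x)]\}.
\end{equation}
Together with $w=(n/p)\,x\,(1-e^{-x})$ this gives (\ref{ratio}).

\end{document}
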